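\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the characterization\\ of $G$-causal couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

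\begin{abstract}
In this paper, we give a short proof of the theorem of Cheridito and Eckstein on couplings
adapted to a directed acyclic graph $G$. The theorem identifies four descriptions of such
couplings: one by structural equations, two by conditional independence and one by a
factorization along $G$. We show that each of them says that the coupling equals one and the
same product of kernels. The factors occur in two different orders, which give the same measure
by Fubini's theorem. No calculus of conditional independence is needed. The result is obtained
in its original generality, for arbitrary Polish spaces and with no condition on the
second marginal.
\end{abstract}

\section{Introduction}

The transport problem of Monge \cite{monge} and Kantorovich \cite{kantorovich} asks for the
cheapest coupling of two probability measures. If the measures describe stochastic processes,
it is natural to admit only couplings that do not anticipate the future; see e.g.\
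\cite{BBLZ,BBP,lassalle,PP}. In causal inference, the role of time is played by a directed graph
$G$; see \cite{pearl}. Cheridito and Eckstein \cite{CE} connected the two subjects. They call a
coupling of $X = (X_1, \dots, X_n)$ and $Y = (Y_1, \dots, Y_n)$ $G$-causal if each $Y_i$ can be
generated from $X_i$, the values of $X$ and $Y$ at the parents of $i$, and independent noise.
For acyclic $G$, their main structural result \cite[Theorem 3.4]{CE} gives three further
descriptions of these couplings. It underlies their study of $G$-causal Wasserstein distances,
which has been continued in \cite{OT,VC}.

In this paper we prove this theorem by a simpler argument. The proof in \cite{CE} links the four
conditions by six implications. Two of them apply the chain rule for conditional independence
over pairs of indices. A third represents conditional independence by noise variables on an
extended probability space and then rebuilds the coupling, because these variables need not be
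mutually independent. We instead compare each condition with a single measure. Let $a_i$ be the
conditional distribution of $X_i$ given $X_{\pa_i}$, and $b_i$ that of $Y_i$ given
$(X_i, X_{\pa_i}, Y_{\pa_i})$, where $\pa_i$ is the set of parents of $i$. By Fubini's theorem,
\begin{equation} \label{idea}
(a_1 \cdots a_n) \, b_1 \cdots b_n
\;=\; a_1 \, b_1 \cdots a_n \, b_n
\;=\; (a_1 b_1) \cdots (a_n b_n).
\end{equation}
The first two conditions of the theorem say that the coupling is the product on the left, the
third that it is the product in the middle, and the fourth that it is the product on the right.
This removes both chain rule arguments as well as the representation theorem for conditional
independence. Apart from Fubini's theorem, we only take for granted that conditional
distributions exist and that Polish spaces are Borel isomorphic to Borel subsets of $[0,1]$.
The middle product already appears in \cite{CE}, and reordering kernels is a standard device.
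What we contribute is the observation that \eqref{idea} carries the whole theorem.

The paper has two further sections. Section \ref{sec:notation} fixes the notation, records
three elementary facts about kernels and discusses related work. In Section \ref{sec:DAG} we
state and prove the characterization, Theorem \ref{thm:main}, and its bicausal counterpart,
Corollary \ref{cor:main}. Appendix \ref{app:quantile} recalls the quantile construction.

\section{Notation and definitions}
\label{sec:notation}

\subsection{Graphs and spaces}

Throughout, $G = (V,E)$ is a directed acyclic graph (DAG) on $V = \{1, \dots, n\}$ that is
{\sl sorted}. This means that each parent set $\pa_i = \{j : (j,i) \in E\}$ is contained in
$\{1, \dots, i-1\}$. All state spaces are non-empty and Polish, and they carry their Borel
$\sigma$-algebras. We fix $\cX = \cX_1 \times \dots \times \cX_n$ and
$\cY = \cY_1 \times \dots \times \cY_n$, and write $x_A = (x_i)_{i \in A}$ and
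$x_{1:i} = (x_1, \dots, x_i)$. An empty tuple is regarded as a constant. The probability
measures on $\cX$ form the set $\cP(\cX)$, and $\Pi(\mu, \nu)$ consists of the measures in
$\cP(\cX \times \cY)$ with marginals $\mu$ and $\nu$. The distribution of a random variable $W$
is denoted by $\cL(W)$.

\subsection{Kernels and conditional distributions}

A {\sl kernel} from $\cS$ to $\cW$ is a family $k(dw \mid s)$ of probability measures on $\cW$
depending measurably on $s \in \cS$. The {\sl product} $k_1 \cdots k_m$ of kernels
$k_j(dw_j \mid w_{1:j-1})$ is the probability measure given by
\[
\int \varphi \; d(k_1 \cdots k_m)
= \int k_1(dw_1) \int k_2(dw_2 \mid w_1) \cdots \int k_m(dw_m \mid w_{1:m-1}) \, \varphi(w)
\]
for measurable $\varphi \ge 0$. A factor may ignore some of its arguments, and consecutive
factors may be grouped into one kernel. Coordinates are identified by their names, not by
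their positions.

For any two random variables $S$ and $W$, there is a kernel $k$ with $\cL(S,W) = \cL(S) \, k$,
and it is unique up to an $\cL(S)$-null set; see \cite[Theorem 8.5]{kal}. We write
$\cL(W \mid S) = k$ if $k$ is such a kernel. If $(X,Y) \sim \pi$, we also use notation like
$\pi(dy_i \mid x_i)$ for $\cL(Y_i \mid X_i)$. The following facts are standard.

\begin{lemma} \label{lem}
\mbox{}
\begin{itemize}
\item[{\rm (a)}] A random vector $(W_1, \dots, W_m)$ has distribution $k_1 \cdots k_m$ if and
only if $\cL(W_j \mid W_{1:j-1}) = k_j$ for all $j$.
\item[{\rm (b)}] If $U$ is independent of $S$ and $g$ is measurable, then $\cL(g(S,U) \mid S)$
is the kernel $s \mapsto \cL(g(s,U))$.
\item[{\rm (c)}] If $U$ is uniform on $(0,1)$, every kernel from $\cS$ to $\cW$ has the form
$s \mapsto \cL(g(s,U))$ for a measurable $g \colon \cS \times \R \to \cW$.
\end{itemize}
\end{lemma}

\begin{proof}
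Both statements in (a) are equivalent to $\cL(W_{1:j}) = k_1 \cdots k_j$ for all $j$: the first
because the remaining factors integrate to one, the second by induction on $j$. Part (b) is
Fubini's theorem for $\cL(S,U) = \cL(S) \otimes \cL(U)$. For (c), take a quantile function; see
\cite[Lemma 4.22]{kal} or Appendix \ref{app:quantile}.
\end{proof}

\subsection{$G$-causal couplings}

The next definition is that of \cite[Definition 2.1]{CE}.

\begin{definition}[$G$-causal couplings] \label{def:causal}
A coupling $\pi \in \Pi(\mu, \nu)$ is $G$-causal, written $\pi \in \Pi_G(\mu, \nu)$, if it is
the distribution of a pair $(X,Y)$ that solves
\begin{equation} \label{sem}
Y_i = g_i(X_i, X_{\pa_i}, Y_{\pa_i}, U_i), \quad i = 1, \dots, n,
\end{equation}
where the $g_i$ are measurable, the $U_i$ are real-valued and $X, U_1, \dots, U_n$ are
independent. It is $G$-bicausal if, in addition, the distribution of $(Y,X)$ lies in
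$\Pi_G(\nu, \mu)$.
\end{definition}

\subsection{Special cases and related arguments}

For $E = \{(i,j) : i < j\}$, one recovers causal transport in discrete time, where a description
by successive kernels was given in \cite[Proposition 2.4]{BBLZ}. For general $G$, three steps of
our proof are taken from \cite{CE}: the passage from \eqref{sem} to conditional independence,
the recursive construction of $Y$ from independent uniform variables, and the use of the
product $a_1 b_1 \cdots a_n b_n$ to relate the last two conditions of the theorem.

Identity \eqref{idea} is a case of the classical principle that a Bayesian network does not
depend on the topological order of its vertices; see \cite{LDLL} and
\cite[Theorem 3.2.1 and Remark 3.2.2]{FM}. Deriving such order independence from Fubini's
theorem is also well known; see e.g.\ \cite{staton} and \cite[proof of Theorem 1]{papa}. We use
none of these results, since the case we need can be checked directly.

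The only earlier proof of Theorem \ref{thm:main} known to us is the one in \cite{CE}, and our
comparisons refer to it. We have not been able to consult the preprint \cite{OT}, which we know
from its citation in \cite{EK}.

\section{Characterization of $G$-causal couplings}
\label{sec:DAG}

Recall that $W$ is conditionally independent of $T$ given $S$, written $W \ind_S T$, if
$\cL(W \mid S,T) = \cL(W \mid S)$. This is a property of the joint distribution. Integrating
out $T$ shows that
\begin{equation} \label{drop}
\text{if $\cL(W \mid S,T) = k$ and $k$ depends only on $s$, then $\cL(W \mid S) = k$, and so }
W \ind_S T.
\end{equation}

\begin{definition}[$G$-compatible measures] \label{def:comp}
We call $\mu \in \cP(\cX)$ $G$-compatible, written $\mu \in \cP_G(\cX)$, if
$\mu = \prod_{i=1}^n \mu(dx_i \mid x_{\pa_i})$.
\end{definition}

\begin{remark}
Two other forms of this condition are listed in \cite[Definition 3.1]{CE}. The first is that
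$X_i \ind_{X_{\pa_i}} X_{1:i-1}$ for $X \sim \mu$ and all $i$. It is equivalent to
Definition \ref{def:comp} by Lemma \ref{lem}(a), which also shows that the choice of versions
does not matter. The second is that some $X \sim \mu$ solves equations
$X_i = f_i(X_{\pa_i}, U_i)$ with independent real $U_1, \dots, U_n$. For such equations,
Lemma \ref{lem}(b) gives $\cL(X_i \mid X_{1:i-1}) = \cL(f_i(x_{\pa_i}, U_i))$. So the second form
implies the first by \eqref{drop}. Conversely, by Lemma \ref{lem}(c) these kernels can be chosen
to be $\mu(dx_i \mid x_{\pa_i})$, and for $\mu \in \cP_G(\cX)$ the solution then has
distribution $\mu$ by Lemma \ref{lem}(a).
\end{remark}

We can now state \cite[Theorem 3.4]{CE}.

\begin{theorem}[Cheridito--Eckstein] \label{thm:main}
Fix a sorted DAG $G$, measures $\mu \in \cP_G(\cX)$ and $\nu \in \cP(\cY)$, and a pair $(X,Y)$
with distribution $\pi \in \Pi(\mu, \nu)$. Each of the following conditions implies the
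other three:
\begin{itemize}
\item[{\rm (i)}] $\pi \in \Pi_G(\mu, \nu)$;
\item[{\rm (ii)}] $Y_i \ind_{X_i, X_{\pa_i}, Y_{\pa_i}} (X, Y_{1:i-1})$ for $i = 1, \dots, n$;
\item[{\rm (iii)}] $X_i \ind_{X_{\pa_i}} (X_{1:i-1}, Y_{1:i-1})$ and
$Y_i \ind_{X_i, X_{\pa_i}, Y_{\pa_i}} (X_{1:i}, Y_{1:i-1})$ for $i = 2, \dots, n$;
\item[{\rm (iv)}] $\pi$ factorizes as
\begin{equation} \label{joint}
\pi = \prod_{i=1}^n \pi(dx_i, dy_i \mid x_{\pa_i}, y_{\pa_i}),
\end{equation}
and $\pi(dx_i \mid x_{\pa_i}, y_{\pa_i}) = \mu(dx_i \mid x_{\pa_i})$ holds $\pi$-almost surely
for $i = 1, \dots, n$.
\end{itemize}
\end{theorem}

The bicausal version \cite[Corollary 3.5]{CE} follows by symmetry. From here on, we abbreviate
$Z_i = (X_i, Y_i)$ and $z_i = (x_i, y_i)$.

\begin{corollary} \label{cor:main}
If also $\nu \in \cP_G(\cY)$, each of the following conditions implies the other two:
\begin{itemize}
\item[{\rm (i)}] $\pi$ is $G$-bicausal;
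\item[{\rm (ii)}] $Z_i \ind_{Z_{\pa_i}} Z_{1:i-1}$, \ $X_i \ind_{X_{\pa_i}} Y_{\pa_i}$ and
$Y_i \ind_{Y_{\pa_i}} X_{\pa_i}$ for $i = 2, \dots, n$;
\item[{\rm (iii)}] \eqref{joint} holds, and its $i$-th factor is $\pi$-almost surely a coupling
of $\mu(dx_i \mid x_{\pa_i})$ and $\nu(dy_i \mid y_{\pa_i})$ for $i = 1, \dots, n$.
\end{itemize}
\end{corollary}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Fix versions
\[
a_i = \mu(dx_i \mid x_{\pa_i}), \qquad b_i = \pi(dy_i \mid x_i, x_{\pa_i}, y_{\pa_i}).
\]
By assumption, $\mu = a_1 \cdots a_n$. Since $G$ is sorted, once $x_{1:i-1}$ is given, $a_i$ and
$b_1 \cdots b_{i-1}$ are two fixed probability measures, in the variables $x_i$ and $y_{1:i-1}$
respectively. So Fubini's theorem lets us interchange them. Doing this for $i = n, \dots, 2$ gives
\begin{equation} \label{key}
\pi^* := \mu \, b_1 \cdots b_n = a_1 b_1 \cdots a_n b_n.
\end{equation}
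We show that each of the four conditions is equivalent to $\pi = \pi^*$.

\medskip\noindent
(ii) says that $\cL(Y_i \mid X, Y_{1:i-1}) = b_i$ for all $i$. By Lemma \ref{lem}(a) for
$(X, Y_1, \dots, Y_n)$, this means $\pi = \mu \, b_1 \cdots b_n$.

\medskip\noindent
(iii) says that $\cL(X_i \mid Z_{1:i-1}) = a_i$ and $\cL(Y_i \mid Z_{1:i-1}, X_i) = b_i$ for all
$i$, the case $i = 1$ being automatic. By Lemma \ref{lem}(a) for $(X_1, Y_1, \dots, X_n, Y_n)$,
this means $\pi = a_1 b_1 \cdots a_n b_n$.

\medskip\noindent
(iv) says that, for all $i$,
\[
\cL(Z_i \mid Z_{1:i-1}) = \cL(Z_i \mid Z_{\pa_i}) = a_i b_i.
\]
Indeed, by Lemma \ref{lem}(a), the first equality is \eqref{joint}, and the second amounts to
$\cL(X_i \mid Z_{\pa_i}) = a_i$, since $\cL(Y_i \mid Z_{\pa_i}, X_i) = b_i$ by definition. As
$a_i b_i$ depends only on $z_{\pa_i}$, \eqref{drop} lets us omit the middle term. By
Lemma \ref{lem}(a) for $(Z_1, \dots, Z_n)$, what remains means
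$\pi = (a_1 b_1) \cdots (a_n b_n)$.

\medskip\noindent
For (i), take independent $\tilde X \sim \mu, U_1, \dots, U_n$ and measurable $g_1, \dots, g_n$,
and define $\tilde Y$ recursively by \eqref{sem}. The pair $(\tilde X, \tilde Y_{1:i-1})$ is a
function of $(\tilde X, U_{1:i-1})$ and hence independent of $U_i$. So, by Lemma \ref{lem}(b),
\[
\cL(\tilde Y_i \mid \tilde X, \tilde Y_{1:i-1}) = \cL\big(g_i(x_i, x_{\pa_i}, y_{\pa_i}, U_i)\big).
\]
By \eqref{drop}, this shows that (i) implies (ii), and hence $\pi = \pi^*$. Conversely, by
Lemma \ref{lem}(c), we can choose $U_i$ and $g_i$ so that the right side is $b_i$. Then
$(\tilde X, \tilde Y) \sim \pi^*$ by Lemma \ref{lem}(a), so $\pi = \pi^*$ implies (i).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:main}}]
Condition \eqref{joint} is symmetric in $x$ and $y$. So (iii) is Theorem \ref{thm:main}(iv) for
both $(X,Y)$ and $(Y,X)$, which is equivalent to (i). By Lemma \ref{lem}(a), \eqref{joint} is
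also equivalent to the first relation in (ii). The other two relations read
$\cL(X_i \mid Z_{\pa_i}) = \mu(dx_i \mid x_{\pa_i})$ and
$\cL(Y_i \mid Z_{\pa_i}) = \nu(dy_i \mid y_{\pa_i})$. These are the marginal conditions in (iii),
and they are automatic for $i = 1$.
\end{proof}

\begin{remark}
The assumption $\mu \in \cP_G(\cX)$ enters the proof of Theorem \ref{thm:main} only in
\eqref{key}. For arbitrary $\mu$, (i) and (ii) are still equivalent to
$\pi = \mu \, b_1 \cdots b_n$, and (iii) and (iv) to $\pi = a_1 b_1 \cdots a_n b_n$. By
\eqref{idea}, the last product has first marginal $a_1 \cdots a_n$. So (iii) and (iv) force $\mu$
to be $G$-compatible.
\end{remark}

\appendix

\section{Representation of kernels by quantiles}
\label{app:quantile}

We recall the usual proof of Lemma \ref{lem}(c). Every Polish space is Borel isomorphic to a
Borel subset of $[0,1]$; see \cite[Theorem 15.6]{kechris}. So we may assume
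$\cW \subseteq [0,1]$ and view the given kernel $k$ as a kernel to $[0,1]$. For $u \in (0,1)$, put
\[
q(s,u) = \min \{t \in [0,1] : k([0,t] \mid s) \ge u\}.
\]
For $t \in [0,1]$, one has $q(s,u) \le t$ if and only if $u \le k([0,t] \mid s)$. Hence $q$ is
jointly measurable, and $q(s,U) \sim k(\cdot \mid s)$ for every $s$. In particular,
$q(s,U) \in \cW$ almost surely. Let $g = q$ wherever $q$ is defined and takes a value in $\cW$,
and let $g$ equal a fixed point of $\cW$ elsewhere. \qed

\begin{thebibliography}{99}

\bibitem{BBLZ}
J.~Backhoff, M.~Beiglb\"ock, Y.~Lin and A.~Zalashko.
Causal transport in discrete time and applications.
{\em SIAM J. Optim.} 27(4):2528--2562, 2017.

\bibitem{BBP}
D.~Bartl, M.~Beiglb\"ock and G.~Pammer.
The Wasserstein space of stochastic processes.
{\em J. Eur. Math. Soc.} 28:393--454, 2026.

\bibitem{CE}
P.~Cheridito and S.~Eckstein.
Optimal transport and Wasserstein distances for causal models.
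{\em Bernoulli} 31(2), 2025. arXiv:2303.14085.

\bibitem{EK}
L.~Engstr\"om and S.~K\"allblad.
Tractable Schr\"odinger equations for sparse bicausal optimal transport.
arXiv:2612.05303, 2026.

\bibitem{FM}
P.~Forr\'e and J.~M. Mooij.
Markov properties for graphical models with cycles and latent variables.
arXiv:1710.08775, 2017.

\bibitem{kal}
O.~Kallenberg.
{\em Foundations of Modern Probability}. Third edition, Springer, 2021.

\bibitem{kantorovich}
L.~V. Kantorovich.
On the translocation of masses.
{\em Dokl. Akad. Nauk SSSR} 37:199--201, 1942.

\bibitem{kechris}
A.~S. Kechris.
{\em Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{lassalle}
R.~Lassalle.
Causal transport plans and their Monge--Kantorovich problems.
{\em Stoch. Anal. Appl.} 36(3):452--484, 2018.

\bibitem{LDLL}
S.~L. Lauritzen, A.~P. Dawid, B.~N. Larsen and H.-G. Leimer.
Independence properties of directed Markov fields.
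{\em Networks} 20(5):491--505, 1990.

\bibitem{monge}
G.~Monge.
M\'emoire sur la th\'eorie des d\'eblais et des remblais.
{\em Histoire de l'Acad\'emie Royale des Sciences de Paris}, 1781.

\bibitem{OT}
J.~Ob{\l}\'oj and V.~Tuchilus.
Graph causal optimal transport and Wasserstein distances.
Preprint, 2026.

\bibitem{papa}
T.~Papamarkou.
Colored Markov polycategories and diagrammatic differentiation.
arXiv:2604.27959, 2026.

\bibitem{pearl}
J.~Pearl.
{\em Causality}. Second edition, Cambridge University Press, 2009.

\bibitem{PP}
G.~Ch. Pflug and A.~Pichler.
A distance for multistage stochastic optimization models.
{\em SIAM J. Optim.} 22(1):1--23, 2012.

\bibitem{staton}
S.~Staton.
Commutative semantics for probabilistic programming.
In {\em Programming Languages and Systems (ESOP 2017)}, 855--879. Springer, 2017.

\bibitem{VC}
G.~Visentin and P.~Cheridito.
Robust optimization in causal models and $G$-causal normalizing flows.
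arXiv:2510.15458, 2025.

\end{thebibliography}

\end{document}
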